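\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{On the nonlinear stability of the elapsed-time model for all transmission delays and the onset of periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elapsed-time model is a nonlinear age-structured equation for a network of neurons, in which the age is the time since the last spike. We give a necessary and sufficient condition for a steady state of the nonlinear equation to be exponentially stable, for any positive transmission delay and any interconnection strength. An explicit formula for the number of unstable eigenvalues then determines the set of stable delays. This turns the linear, partial criterion of C\'aceres, Ca\~nizo and Torres into a nonlinear and exhaustive one. We also disprove their stability conjecture for the model without delay, by means of excitatory networks with arbitrarily weak coupling. Finally, we show that a Hopf bifurcation occurs wherever the number of unstable eigenvalues jumps. Under a global bound on the coupling, instability for large delays forces periodic solutions, whose number tends to infinity with the delay. The proofs use a Volterra equation of neutral type and a degree argument.
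\end{abstract}

\section{Introduction}

Population models of neurons are used to understand when a large network fires asynchronously and when it oscillates. In the elapsed-time model \cite{PPS1}, a neuron is described by the time $a\ge0$ since its last spike. If a spike needs a time $d\ge 0$ to reach the rest of the network, the probability density $n(t,a)$ and the activity $r(t)$ solve
\begin{equation}\label{eq}
\begin{cases}
\partial_t n+\partial_a n+S(a,r(t-d))n=0 & t,a>0,\\
n(t,0)=r(t)=\int_0^\infty S(a,r(t-d))n(t,a)\,da & t>0,\\
n(0,a)=n^0(a) & a>0,\\
r(t)=r^0(t) & t\in[-d,0].
\end{cases}
\end{equation}
Here $n^0$ is a probability density, and $r^0\ge0$ is continuous and is omitted when $d=0$. The network is \emph{excitatory} if the firing coefficient $S$ increases with $r$, and \emph{inhibitory} if it decreases. We always assume that, for some $s_0,\sigma,L>0$,
\begin{equation}\label{HS}\tag{HS}
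S\text{ is measurable and bounded},\quad S(a,r)\ge s_0\one_{\{a>\sigma\}},\quad |S(a,r)-S(a,r')|\le L|r-r'|.
\end{equation}
This includes the case of an absolute refractory period,
\begin{equation}\label{HSr}\tag{HSr}
S(a,r)=\varphi(r)\one_{\{a>\sigma\}},\qquad \varphi\ge s_0\text{ smooth, bounded and Lipschitz}.
\end{equation}
The usual assumption that $S$ is nondecreasing in $a$ is made only where we say so.

Convergence to equilibrium is known in perturbative regimes \cite{PPS1,PPS2,MW,MQW,CY,CCT2}. Perthame, Rieutord and Salort \cite{PRS} proved it for inhibitory networks of any strength without delay. They also described oscillating profiles in the limit $d\to\infty$, following the pseudo-equilibrium approach of \cite{CCR}. Particular periodic solutions with jumps were constructed for $d=0$ in \cite{PPS2,CPST}, and periodic solutions with delay were observed numerically in \cite{STV}. For voltage-structured mean-field models, nonlinear stability criteria are proved in \cite{Cormier,CLS,FV} and a Hopf theorem in \cite{CTV}.

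The steady states of \eqref{eq} are the pairs $(n^*,r^*)$ with
\[
r^*I(r^*)=1,\qquad I(r)\coloneqq\int_0^\infty e^{-\int_0^aS(s,r)ds}da,\qquad n^*=r^*K,\qquad K(a)\coloneqq e^{-\int_0^aS^*(s)ds},
\]
where $S^*\coloneqq S(\cdot,r^*)$. We fix one of them. As is needed in order to linearize, we suppose that $q(a)\coloneqq\partial_rS(a,r^*)$ exists for almost every $a$. For $d=0$ and for periodic solutions we will need slightly more:
\begin{equation}\label{HC}\tag{HC}
\text{for a.e. $a$, $S(a,\cdot)$ is of class $C^1$ on a fixed neighbourhood of $r^*$.}
\end{equation}
We put
\[
A^*\coloneqq\int_0^\infty qn^*\,da,\qquad P(t,a)\coloneqq\frac{K(a+t)}{K(a)},\qquad B(t)\coloneqq\int_0^\infty P(t,a)q(a)n^*(a)\,da,
\]
and, with a hat denoting the Laplace transform,
\begin{equation}\label{H}
H(z)\coloneqq\frac{\wh B(z)}{\wh K(z)},\qquad \Phi_d(z)\coloneqq1-e^{-zd}H(z),\qquad D_d(z)\coloneqq\wh K(z)-e^{-zd}\wh B(z).
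\end{equation}
In neuroscience $H$ is known as the linear response of the population \cite{Gerstner}.

Our starting point is the article of C\'aceres, Ca\~nizo and Torres \cite{CCT}. There $H$ is written as $A^*+\wh{h_0}$ for a certain kernel $h_0$, and $H(0)=(1/I)'(r^*)$ \cite[Lemma 3]{CCT}. Their Theorems 2 and 3 concern the \emph{linearized} equation, whose stability they relate to the zeros of $\Phi_d$. They obtain instability for $d>0$ when $H(0)>1$ or $|A^*|>1$, and stability for all $d$ when $|A^*|+\int|h_0|<1$. If $|A^*|<1$, they also show that stability at $d=0$ persists for small delays. They leave open the passage to the nonlinear equation and the range $1-\int|h_0|\le|A^*|<1$. They conjecture that $A^*<1$ implies stability when $d=0$, and that the changes of stability are Hopf bifurcations. We address these four questions.

\subsection{Main results of this article}

We measure the initial perturbation by $\eps\coloneqq\|n^0-n^*\|_1+\|r^0-r^*\|_\infty$. The steady state is \emph{exponentially stable with rate} $\alpha>0$ if there is $C>0$ such that, whenever $\eps$ is small enough, the solution of \eqref{eq} satisfies
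\begin{equation}\label{expstab}
|r(t)-r^*|+\|n(t)-n^*\|_1\le C\eps e^{-\alpha t}\qquad\forall t>0.
\end{equation}
It is \emph{unstable} if there are $\delta>0$ and data with arbitrarily small $\eps$ for which the left-hand side exceeds $\delta$ at some time. Statements about $d=0$ always assume \eqref{HC} and $A^*\ne1$. The equation for $r(t)$ then has a unique root near $r^*$, and this is the one we follow. The function $D_d$ is analytic for $\Re z>-s_0$, and we set
\[
\Lambda(d)\coloneqq\sup\big(\{-s_0\}\cup\{\Re z:\ \Re z>-s_0,\ D_d(z)=0\}\big).
\]

\begin{thm}[Nonlinear stability criterion]\label{main}
Assume \eqref{HS} and let $d\ge0$.
\begin{enumerate}
\item If $\Lambda(d)<0$, the steady state is exponentially stable with every rate $\alpha<-\Lambda(d)$.
\item If $\Lambda(d)>-s_0$, it is not exponentially stable with any rate $\alpha>-\Lambda(d)$.
\item If $\Lambda(d)>0$, it is unstable.
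\end{enumerate}
For $d>0$, the steady state is exponentially stable if and only if $|A^*|<1$ and $\Phi_d$ has no zero with $\Re z\ge0$. For $d=0$ the same holds without the condition $|A^*|<1$.
\end{thm}

The dependence on $d$ can be read from the single curve $\omega\mapsto H(i\omega)$. Let
\[
M^*\coloneqq\sup_{\omega\in\R}|H(i\omega)|,\qquad E\coloneqq\{\omega\in\R:|H(i\omega)|>1\}.
\]
We call $d$ \emph{critical} if $e^{i\omega d}=H(i\omega)$ for some real $\omega$. When $|A^*|<1$, the set $E$ has finitely many components $(\omega_j^-,\omega_j^+)$, all bounded. We denote by $\theta_j^\pm$ the values at $\omega_j^\pm$ of a continuous argument of $H(i\omega)$ on $[\omega_j^-,\omega_j^+]$.

\begin{thm}[Stability in terms of the delay]\label{chart}
Assume \eqref{HS}.
\begin{enumerate}
\item If $|A^*|<1$ and $d$ is not critical, the number of zeros of $\Phi_d$ with $\Re z>0$ is
\begin{equation}\label{N}
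N(d)=\sum_j\left(\left\lfloor\frac{\omega_j^+d-\theta_j^+}{2\pi}\right\rfloor-\left\lfloor\frac{\omega_j^-d-\theta_j^-}{2\pi}\right\rfloor\right).
\end{equation}
The steady state is exponentially stable if $N(d)=0$ and unstable if $N(d)>0$. At a critical delay it is not exponentially stable.
\item If $|A^*|\ge1$, it is not exponentially stable for any $d>0$. If $|A^*|>1$, it is unstable for all $d>0$.
\item It is exponentially stable for all $d>0$ if and only if $|A^*|<1$, $H(0)\ne1$ and $|H(i\omega)|<1$ for all $\omega\neq0$. This holds in particular when $M^*<1$.
\item If $M^*>1$, then $d\,\Lambda(d)\to\ln M^*$ as $d\to\infty$, so the steady state is unstable for all large $d$. The delays for which it is exponentially stable form finitely many bounded intervals, possibly none.
\end{enumerate}
\end{thm}

The conjecture of \cite{CCT} on instantaneous transmission fails at every value $A^*\in(0,1)$.

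\begin{thm}[Instantaneous transmission]\label{nodelay}
Assume \eqref{HS} and \eqref{HC}, and let $d=0$.
\begin{enumerate}
\item If $q\le0$, the steady state is exponentially stable.
\item For every $A\in(0,1)$ there is a Lipschitz coefficient $S$, nondecreasing in $a$, smooth and increasing in $r$, with $\|\partial_rS\|_\infty=A$ and the following properties. It has exactly one steady state, this state has $A^*=A$, and it is linearly and nonlinearly unstable for $d=0$ and for all small $d>0$.
\item Let $q\ge0$ and $A^*>1$. The steady state is unstable if $H(0)<1$. It becomes exponentially stable when $q$ is multiplied by a large enough constant, with $S^*$ fixed.
\end{enumerate}
\end{thm}

The last result describes what happens when stability is lost. Its second part uses a global bound on the coupling: $S(a,\cdot)$ is $C^1$ for a.e.\ $a$ and, for some $\beta\ge0$ and $\kappa<1$,
\begin{equation}\label{HG}\tag{HG}
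(\beta+r)\,|\partial_rS(a,r)|\le\kappa\,(\beta+S(a,r))\qquad\text{for }0<r\le\|S\|_\infty .
\end{equation}
This bound holds if $\|\partial_rS\|_\infty<1$ (take $\beta$ large), and also if $r|\partial_rS|\le\kappa S$. By a periodic solution we mean one of mass one whose activity is continuous and not constant.

\begin{thm}[Periodic solutions]\label{periodic}
Assume \eqref{HS} and \eqref{HC}, and let $S$ be nondecreasing in $a$.
\begin{enumerate}
\item Let $|A^*|<1$, $H(0)\neq1$ and $d_0>0$. Suppose that $\Phi_{d_0}(i\omega)=0$ for some $\omega>0$ at which $|H(i\,\cdot)|-1$ changes sign, which is the case whenever $N$ jumps at $d_0$. Let $\omega_0$ be the largest such $\omega$. Then there is a sequence of periodic solutions whose delays tend to $d_0$, whose periods tend to $2\pi/\omega_0$, and whose activities tend uniformly to $r^*$.
\item Assume \eqref{HG} and $M^*>1$. Then \eqref{eq} has periodic solutions for every sufficiently large $d$. Their number, up to time translations, tends to infinity as $d\to\infty$.
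\end{enumerate}
\end{thm}

Some comments on these statements are in order.
\begin{enumerate}
\item For $d>0$, Theorems \ref{main} and \ref{chart} require no assumption beyond those of \cite{CCT}. When $\Lambda(d)=0$ the linearization cannot decide Lyapunov stability (Remark \ref{rem:critical}).
\item We have $M^*\le|A^*|+\int|h_0|$, so Theorem \ref{chart} contains the sufficient condition of \cite{CCT}. It also identifies the thresholds in the diagram conjectured in \cite[Section 6]{CCT}. Fix $S^*$ and let $q$ vary among the multiples of a given function, so that $H=A^*H_1$ with $H_1$ fixed. Put $\ell\coloneqq1/\sup_\omega|H_1(i\omega)|\le1$. There is stability for all delays if $|A^*|<\ell$, and instability for all large delays if $|A^*|>\ell$. For \eqref{HSr} we compute $\ell$ in Subsection \ref{sec:refr}.
\item The pseudo-equilibrium iteration $r_{k+1}=1/I(r_k)$ is governed locally by $H(0)$, whereas stability for large delays is governed by $M^*$. An attracting fixed point of the iteration can therefore be unstable for all large $d$.
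\item Point 1 of Theorem \ref{nodelay} is a local counterpart of the global results of \cite{PRS}. The mechanism behind point 2, that nearly deterministic neurons synchronize easily, is familiar from the formal analysis in \cite{Gerstner}.
\item Point 1 of Theorem \ref{periodic} needs no simplicity or non-resonance condition. Point 2 applies to the examples in point 2 of Theorem \ref{nodelay}. We do not prove the stronger conjecture of \cite{CCT} that a periodic solution exists at \emph{every} unstable delay.
\end{enumerate}

The main difficulty is that the kernel of the equation for $r$ contains the atom $A^*\delta_d$. The equation is thus of neutral type, and the principle of linearized stability for renewal equations \cite{DG} does not apply directly. The activity is in general discontinuous, and there may be infinitely many unstable eigenvalues. We combine several classical ideas. The proof of stability is a resolvent argument in the spirit of \cite{GLS,Cormier}. Formula \eqref{N} is a Nyquist count, related to the stability switches of \cite{CvD}, and the scaling of $\Lambda(d)$ is the one found for retarded equations in \cite{LWY}. The proof of Theorem \ref{periodic} uses a form of the Fuller index \cite{Fuller,CMP,IV}, together with the observation of \cite{YP} that a periodic solution reappears when its period is added to the delay.

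In Section \ref{sec:volterra} we derive the equation for the activity. Section \ref{sec:stab} proves Theorems \ref{main}--\ref{nodelay} and treats the refractory case. Section \ref{sec:per} deduces Theorem \ref{periodic} from a fixed point theorem, which is proved in Section \ref{sec:degree}. Section \ref{sec:concl} lists the questions that remain open.

\section{The Volterra equation for the activity}\label{sec:volterra}

By \eqref{HS},
\[
0<P(t,a)\le e^{s_0\sigma}e^{-s_0t},\qquad \partial_tP(t,a)=-S^*(a+t)P(t,a).
\]
Hence $K,K',B,B'$ are $O(e^{-s_0t})$. Since $K(0)=1$ and $B(0)=A^*$,
\begin{equation}\label{zK}
z\wh K=1+\wh{K'}=\int_0^\infty(1-e^{-zt})(-K')\,dt,\qquad z\wh B=A^*+\wh{B'}=\int_0^\infty(1-e^{-zt})(-B')\,dt.
\end{equation}
As $-K'$ is a probability density, $\Re(z\wh K)>0$ for $\Re z\ge0$, $z\ne0$. Moreover $\wh K(0)=1/r^*$. So $H$ is analytic on a neighbourhood of the closed right half-plane, and there $\Phi_d$ and $D_d$ have the same zeros. By the Riemann--Lebesgue lemma, $H(z)\to A^*$ as $|z|\to\infty$ in this half-plane.

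Solutions are understood along characteristics. For $d>0$, solving a linear problem on successive intervals of length $d$ gives a unique global solution. It satisfies $n\in C([0,\infty);L^1)$, $n\ge0$, $\int n=1$ and $0\le r\le\|S\|_\infty$.

For $d=0$, hypothesis \eqref{HC} shows that the derivative of $\xi\mapsto\xi-\int S(a,\xi)n\,da$ is close to $1-A^*\ne0$ when $(n,\xi)$ is close to $(n^*,r^*)$ in $L^1\times\R$. This function therefore has a unique zero $\mathcal R(n)$ near $r^*$, and $\mathcal R$ is Lipschitz. The usual contraction argument gives a unique solution with $r(t)=\mathcal R(n(t))$, as long as $n(t)$ stays near $n^*$.

Given a solution, we write, for $t>0$,
\[
\phi=n-n^*,\qquad u(t)=r(t)-r^*,\qquad x(t)=r(t-d)-r^*,\qquad x^0=x\one_{(0,d]},
\]
and we extend functions of time by zero for $t\le0$. Thus $x=u(\cdot-d)+x^0$. For $\gamma>-s_0$ and $T\le\infty$ let $\|u\|_{\gamma,T}\coloneqq\sup_{0<t<T}e^{-\gamma t}|u(t)|$, with the $L^1$ norm in $a$ in the case of $\phi$. Constants may depend on $S$, $d$ and $\gamma$, but not on $T$ or on the data. We introduce the measure
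\[
\mu\coloneqq\delta_0+(K'+s_0K)-\delta_d*\big(A^*\delta_0+B'+s_0B\big),\qquad \wh\mu(z)=(z+s_0)D_d(z).
\]

\begin{lem}\label{lem:volterra}
Every solution satisfies $\mu*u=g+\mathcal N$, where $g$ is linear in $(\phi(0),x^0)$, $|g(t)|\le C\eps e^{-s_0t}$ and
\begin{equation}\label{ghat}
\wh g(z)=(z+s_0)\Big(\wh B(z)\wh{x^0}(z)-\int_0^\infty\wh P(z,a)\phi(0,a)\,da\Big).
\end{equation}
Moreover, $\|\phi\|_{\gamma,T}\le C(\eps+\|u\|_{\gamma,T})$. There is a function $\eta$ with $\eta(\delta)\to0$ as $\delta\to0$ such that, if $|x|+\|\phi\|_1\le\delta$ on $(0,T)$, then
\begin{equation}\label{Nest}
\|\mathcal N\|_{\gamma,T}\le\eta(\delta)\,(\eps+\|u\|_{\gamma,T}).
\end{equation}
\end{lem}

\begin{proof}
Let $f(t,a)\coloneqq(S(a,r^*+x(t))-S^*(a))n(t,a)$, so that $\|f(t)\|_1\le L|x(t)|$. We have $\partial_t\phi+\partial_a\phi+S^*\phi=-f$ and $\phi(t,0)=u(t)$. Integrating along characteristics gives, for bounded $\psi$,
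\begin{equation}\label{char}
\begin{split}
\int_0^\infty\psi\,\phi(t)\,da={}&\int_0^\infty\psi(a+t)P(t,a)\phi(0,a)\,da+((\psi K)*u)(t)\\
&-\int_0^t\!\!\int_0^\infty\psi(a+t-s)P(t-s,a)f(s,a)\,da\,ds.
\end{split}
\end{equation}
Since $\|x\|_{\gamma,T}\le C(\eps+\|u\|_{\gamma,T})$, the bound on $\phi$ follows.

Because $\int\phi\,da=0$, the boundary condition can be written as
\[
u(t)=\int_0^\infty(S^*-s_0)\phi(t)\,da+\int_0^\infty f(t)\,da.
\]
Subtracting $s_0$ here removes the spurious zero at $z=0$ that the conservation of mass would produce. Let $W(t,a)\coloneqq(S^*(a+t)-s_0)P(t,a)=-(\partial_t+s_0)P(t,a)$. Then
\[
W(t,0)=-(K'+s_0K)(t),\qquad\int_0^\infty W(t,a)q(a)n^*(a)\,da=-(B'+s_0B)(t).
\]
We write $f=xqn^*+\rho$ and use \eqref{char} with $\psi=S^*-s_0$. This gives $\mu*u=g+\mathcal N$ with
\begin{align*}
g(t)&=\int_0^\infty W(t,a)\phi(0,a)\,da+A^*x^0(t)+((B'+s_0B)*x^0)(t),\\
\mathcal N(t)&=\int_0^\infty\rho(t,a)\,da-\int_0^t\!\!\int_0^\infty W(t-s,a)\rho(s,a)\,da\,ds.
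\end{align*}
The bound on $g$ follows from $|W|\le Ce^{-s_0t}$. Formula \eqref{ghat} follows from $\wh W=1-(z+s_0)\wh P$ and $\int\phi(0)\,da=0$. Finally, let
\begin{equation}\label{edelta}
e_\delta(a)\coloneqq\sup_{0<|\xi|\le\delta}\Big|\frac{S(a,r^*+\xi)-S^*(a)}{\xi}-q(a)\Big|\le2L.
\end{equation}
This tends to $0$ almost everywhere as $\delta\to0$. Under the assumption of \eqref{Nest},
\[
\|\rho(t)\|_1\le|x(t)|\Big(L\delta+\int_0^\infty e_\delta n^*\,da\Big),
\]
and dominated convergence completes the proof.
\end{proof}

\begin{lem}\label{lem:zeros}
If $d>0$, then $\Lambda(d)\ge\frac{\ln|A^*|}{d}$. If $d=0$ or $|A^*|<1$, then $\Lambda(d)<0$ if and only if $\Phi_d$ has no zero with $\Re z\ge0$.
\end{lem}

\begin{proof}
For $\gamma>-s_0$ we have $\wh\mu(z)-(1-A^*e^{-zd})\to0$ as $|z|\to\infty$ with $\Re z\ge\gamma$. If $d>0$, it follows that $\wh\mu(z+2\pi ik/d)\to1-A^*e^{-zd}$ locally uniformly as $k\to\infty$. When $\ln|A^*|/d>-s_0$, Hurwitz's theorem gives zeros of $D_d$ whose real parts tend to $\ln|A^*|/d$. Otherwise the first claim is trivial.

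In the second case, $|1-A^*e^{-zd}|$ is bounded below on $\Re z\ge\gamma$ for some $\gamma<0$. Hence $D_d$ has finitely many zeros in this half-plane.
\end{proof}

\begin{lem}\label{lem:res}
Let $\gamma>-s_0$. Assume that $D_d$ has no zero on the line $\Re z=\gamma$ and, if $d>0$, that $|A^*|e^{-\gamma d}\ne1$. Then there is a measure $\nu$ on $\R$ with $\int e^{-\gamma t}\,d|\nu|<\infty$ and $\nu*\mu=\delta_0$. If $\gamma>\Lambda(d)$, these assumptions hold and $\nu$ is supported in $[0,\infty)$.
\end{lem}

\begin{proof}
We use the theorems of Wiener and Paley--Wiener \cite[Chapter 2, Section 4]{GLS}. If $k\in L^1(\R)$ and $1+\wh k$ has no zero on the imaginary axis, then $\delta_0+k$ has a convolution inverse $\delta_0+k_1$ with $k_1\in L^1(\R)$. If moreover $k$ is supported in $[0,\infty)$ and $1+\wh k$ has no zero with $\Re z\ge0$, then $k_1$ is supported in $[0,\infty)$.

The measure $\delta_0-A^*\delta_d$ has an inverse $\nu_0$ of finite weighted mass. It is $\delta_0/(1-A^*)$ if $d=0$. For $d>0$ it is $\sum_{j\ge0}(A^*)^j\delta_{jd}$ if $|A^*|e^{-\gamma d}<1$, and $-\sum_{j\ge1}(A^*)^{-j}\delta_{-jd}$ if $|A^*|e^{-\gamma d}>1$. Then $\nu_0*\mu=\delta_0+k$, where $e^{-\gamma t}k\in L^1(\R)$ and $1+\wh k=\wh\mu/(1-A^*e^{-zd})$. We apply the two theorems to $e^{-\gamma t}k$. When $\gamma>\Lambda(d)$, Lemma \ref{lem:zeros} shows that $\nu_0$ is supported in $[0,\infty)$.
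\end{proof}

\section{Stability of the nonlinear system}\label{sec:stab}

\subsection{From the characteristic equation to the nonlinear dynamics}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Proof of point 1.} Let $\gamma=-\alpha>\Lambda(d)$, and suppose that $|x|+\|\phi\|_1\le\delta$ on $(0,T)$ with $T<\infty$. By Lemma \ref{lem:res}, $u=\nu*(g+\mathcal N)$ with $\nu$ supported in $[0,\infty)$. Therefore
\begin{equation}\label{boot}
\|u\|_{\gamma,T}\le C\eps+C\eta(\delta)(\eps+\|u\|_{\gamma,T}).
\end{equation}
The left-hand side is finite because $r$ is bounded. We fix $\delta$ so small that $C\eta(\delta)\le1/2$ and, if $d=0$, that $\mathcal R$ is defined on the ball of radius $2\delta$. Together with the bound on $\phi$, this gives \eqref{expstab} on $(0,T)$, with a constant independent of $T$.

Let $T_*$ be the supremum of such $T$. It is positive for small $\eps$. Suppose that it is finite. If $d>0$, then $|x|\le C\eps$ on $(0,T_*+d)$, and $\phi$ is continuous in time with $\|\phi(T_*)\|_1\le C\eps$. If $d=0$, both $x$ and $\phi$ are continuous and $O(\eps)$ at $T_*$. In either case, for $\eps$ small the bound $|x|+\|\phi\|_1\le\delta$ persists beyond $T_*$. Hence $T_*=\infty$.

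\textbf{Choice of a perturbation.} Let $\lambda$ be a zero of $D_d$. We claim that there are real data $(\bar\phi,\bar x)$ for which \eqref{ghat} gives $\wh{\bar g}(\lambda)\ne0$. Here $\bar\phi$ is bounded, compactly supported and of integral zero, and $\bar x$ is continuous on $[0,d]$.

If the continuous function
\[
a\mapsto\wh P(\lambda,a)=\frac{e^{\lambda a}}{K(a)}\int_a^\infty e^{-\lambda b}K(b)\,db
\]
is not constant, such a pair exists with $\bar x=0$. If it equals a constant $c$, then $c\ne0$, because $K>0$. In this case $\wh K(\lambda)=c$ and $\wh B(\lambda)=A^*c$, so $A^*e^{-\lambda d}=1$. This forces $d>0$ and $\wh B(\lambda)\ne0$, and a suitable pair exists with $\bar\phi=0$.

We normalize $\|\bar\phi\|_1+\|\bar x\|_\infty=1$. For small $\eps$, the data $n^0=n^*+\eps\bar\phi$ and $r^0=r^*+\eps\bar x(\cdot+d)$ are admissible, and $g=\eps\bar g$. Suppose that for some $\gamma\in(-s_0,\Re\lambda)$ the corresponding solution satisfies
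\begin{equation}\label{contra}
|x|+\|\phi\|_1\le\delta\ \text{ on }(0,\infty),\qquad\|u\|_{\gamma,\infty}\le C_1\eps.
\end{equation}
Then we may take the Laplace transform of $\mu*u=g+\mathcal N$ at $\lambda$. Since $\wh\mu(\lambda)=0$, estimate \eqref{Nest} gives
\[
\eps\,|\wh{\bar g}(\lambda)|=|\wh{\mathcal N}(\lambda)|\le\frac{\eta(\delta)(1+C_1)}{\Re\lambda-\gamma}\,\eps .
\]
Thus \eqref{contra} is impossible when $\delta$ is below a threshold that does not depend on $\eps$.

\textbf{Proof of point 2.} By decreasing $\alpha$ we may assume that $\alpha<s_0$. Choose a zero $\lambda$ with $\Re\lambda>-\alpha$. Estimate \eqref{expstab} would imply \eqref{contra} with $\gamma=-\alpha$ and $\delta=O(\eps)$, a contradiction for small $\eps$.

\textbf{Proof of point 3.} Choose a zero $\lambda$ with $\Re\lambda>0$. The zeros of $D_d$ are countable, so some $\gamma\in(0,\Re\lambda)$ satisfies the assumptions of Lemma \ref{lem:res}. Suppose that $|x|+\|\phi\|_1\le\delta$ for all $t>0$. Then $\|u\|_{\gamma,\infty}$ is finite, and convolution with the two-sided measure $\nu$ gives $u=\nu*(g+\mathcal N)$. Hence \eqref{boot} holds with $T=\infty$. For small $\delta$ it yields \eqref{contra}, with $C_1$ independent of $\delta$ and $\eps$. This is impossible, so for every small $\eps$ the solution leaves a fixed neighbourhood of the steady state.

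By points 1 and 2, exponential stability is equivalent to $\Lambda(d)<0$. The last assertions of the theorem now follow from Lemma \ref{lem:zeros}.
\end{proof}

\begin{rmk}\label{rem:critical}
If $S(a,r)=\varphi(r)$, the activity solves $r(t)=\varphi(r(t-d))$. The two choices $\varphi(r^*+\xi)=r^*-\xi\pm\xi^3$, for small $\xi$, have the same linearization, with $H\equiv-1$ and $\Lambda(d)=0$ for $d>0$. The first is Lyapunov stable and the second is unstable.
\end{rmk}

\begin{rmk}
In the excluded case $d=0$, $A^*=1$, the boundary condition reads $\int S^*\phi\,da=-\int\rho\,da=o(|u|+\|\phi\|_1)$. Unless $S^*$ is constant, there is $\bar\phi$ as above with $\int S^*\bar\phi\,da\ne0$. For small $\eps$, no solution starting from $n^*+\eps\bar\phi$ can then satisfy \eqref{expstab} near $t=0$. If $S^*$ is constant, then $\Phi_0\equiv0$.
\end{rmk}

\subsection{Dependence on the delay}

\begin{proof}[Proof of Theorem \ref{chart}]
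\textbf{Proof of point 1.} The function $|H(i\omega)|^2=H(i\omega)H(-i\omega)$ is real analytic and tends to $|A^*|^2<1$ at infinity. So the set
\[
Z\coloneqq\{\omega\in\R:|H(i\omega)|=1\}
\]
is finite, and $E$ has the stated form.

We apply the argument principle to $\Phi_d=1-w$, where $w=e^{-zd}H(z)$, on a large half-disc in $\Re z\ge0$. On its boundary, outside $iE$, we have $|w|\le1$ and $w\ne1$. There $\Re\Phi_d>0$, and the principal argument $\Arg\Phi_d$ is continuous.

On $[\omega_j^-,\omega_j^+]$ we write $w=|w|e^{-i\vartheta}$ with $\vartheta=\omega d-\arg H(i\omega)$. Since $\Phi_d=-w(1-1/w)$ and $\Re(1-1/w)>0$, a continuous argument of $\Phi_d$ on this interval is
\[
\Theta\coloneqq\pi-\vartheta+\Arg(1-1/w).
\]
At an endpoint, $|w|=1$ and $\vartheta=2\pi l+\vartheta_0$, with $l=\lfloor\vartheta/2\pi\rfloor$ and $\vartheta_0\in(0,2\pi)$. Then $\Arg(1-1/w)=(\vartheta_0-\pi)/2=-\Arg\Phi_d$, and therefore $\Theta=\Arg\Phi_d-2\pi l$.

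The imaginary axis is traversed downwards. Hence the $j$-th interval contributes the value of $l$ at $\omega_j^+$ minus its value at $\omega_j^-$ to the winding number. This is \eqref{N}, and the conclusions on stability follow from Theorem \ref{main}.

\textbf{Proof of point 2.} This follows from Lemma \ref{lem:zeros} and Theorem \ref{main}.

\textbf{Proof of point 3.} Under the stated conditions, $E$ is empty and no delay is critical. Conversely, $|A^*|<1$ is necessary by point 2. If $H(0)=1$, every delay is critical. If $|H(i\omega)|\ge1$ for some $\omega\ne0$, then $Z$ contains a nonzero point, which produces positive critical delays. Finally, $M^*<1$ implies the stated conditions because $|A^*|\le M^*$.

\textbf{Proof of point 4.} By the maximum principle, a zero of $\Phi_d$ with $\Re z>0$ satisfies $e^{d\Re z}=|H(z)|\le M^*$. Thus $d\Lambda(d)\le\ln M^*$.

For the converse, fix $\omega\in E$. Choose $\zeta_d$ with $e^{\zeta_d}=e^{-i\omega d}H(i\omega)$ and $|\Im\zeta_d|\le\pi$. Then
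\[
\Phi_d\Big(i\omega+\frac{\zeta_d+\zeta}{d}\Big)\longrightarrow1-e^{-\zeta}\qquad\text{as }d\to\infty,
\]
locally uniformly in $\zeta$. Hurwitz's theorem gives zeros with $d\Re z\to\ln|H(i\omega)|$. Taking the supremum over $\omega$ proves the limit.

If $|A^*|\ge1$ or $H(0)=1$, no positive delay is exponentially stable. Otherwise the critical delays lie in finitely many arithmetic progressions, and \eqref{N} is constant between consecutive ones. Since the stable delays are bounded, the last assertion follows.
\end{proof}

\subsection{Instantaneous transmission}

We first record a simple uniqueness statement, which is used again in Section \ref{sec:per}.

\begin{lem}\label{lem:unique}
Assume \eqref{HS} and \eqref{HG}, with $S$ nondecreasing in $a$. Then the steady state is unique, $|A^*|\le\kappa$ and $|H(0)|\le\kappa$.
\end{lem}

\begin{proof}
At any steady state we have $r^*=\int S^*n^*\,da\le\|S\|_\infty$, so \eqref{HG} gives $\int|q|n^*\,da\le\kappa$. Monotonicity in $a$ gives $P(t,a)\le K(t)$. Hence $|B|\le\kappa K$ and $|(1/I)'(r^*)|=|H(0)|\le\kappa$. The $C^1$ function $1/I(r)-r$ thus has a negative derivative at each of its zeros, and so it has only one.
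\end{proof}

\begin{proof}[Proof of Theorem \ref{nodelay}]
\textbf{Proof of point 1.} If $q\le0$, then $B\le0$ and $B'\ge0$. Therefore $D_0(0)>0$, and \eqref{zK} gives $\Re(zD_0(z))\ge\Re(z\wh K(z))>0$ for $\Re z\ge0$, $z\ne0$. Theorem \ref{main} applies.

\textbf{Proof of point 2.} For an integer $j\ge1$ let
\[
\psi_j(a)=\min\{j^2(a-1)_+,\,j\},\qquad K_j(a)=e^{-a/j-\int_0^a\psi_j},\qquad r_j=\Big(\int_0^\infty K_j\Big)^{-1},
\]
and define
\[
S_j(a,r)=\psi_j(a)+\frac{1+\tanh\big(jA(r-r_j)\big)}{j}.
\]
This coefficient satisfies \eqref{HS} with $\sigma=2$ and $s_0=1$. It has the stated regularity and monotonicity, and $\|\partial_rS_j\|_\infty=A<1$. The pair $(r_jK_j,r_j)$ is a steady state, and it is unique by Lemma \ref{lem:unique}. At this state $q\equiv A$, so $A^*=A$ and $B(t)=Ar_j\int_t^\infty K_j$. Consequently
\[
zD_0(z)=(z+Ar_j)\wh{K_j}(z)-A.
\]
As $j\to\infty$, $K_j\to\one_{[0,1]}$ pointwise, with $K_j(a)\le e^{2-a}$. Hence $r_j\to1$ and, locally uniformly in $\Re z>0$,
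\[
zD_0(z)\longrightarrow D_\infty(z)\coloneqq\Big(1+\frac Az\Big)(1-e^{-z})-A.
\]
As the integer $k$ tends to infinity, $D_\infty(z+2\pi ik)\to1-A-e^{-z}$ locally uniformly. This limit vanishes at $z=-\ln(1-A)>0$. By Hurwitz's theorem $D_\infty$ has a zero with positive real part, and by the same theorem so does $D_0$ for large $j$. Fix such a $j$. Since $D_d\to D_0$ locally uniformly as $d\to0$, the zero persists for small $d$. Linear instability follows from \cite[Theorem 2]{CCT}, and nonlinear instability from Theorem \ref{main}.

\textbf{Proof of point 3.} If $H(0)<1<A^*$, then $\Phi_0$ changes sign on $(0,\infty)$, so the steady state is unstable. For the second claim, $q\ge0$ implies that $-B'\ge0$, with integral $A^*>0$. Then $\wh B(0)>0$, and \eqref{zK} shows that $\wh B$ has no zero with $\Re z\ge0$. Since $H\to A^*$ at infinity, $\inf_{\Re z\ge0}|H|>0$. After multiplication of $q$ by a large constant, this infimum exceeds $1$, and $\Phi_0=1-H$ has no zero with $\Re z\ge0$.
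\end{proof}

\subsection{Application: the case of an absolute refractory period}\label{sec:refr}

Under \eqref{HSr} we have $A^*=r^*\varphi'(r^*)/\varphi(r^*)$. In \cite[Theorem 6]{CCT}, linear stability for all delays is obtained when $|A^*|$ is small enough. We can give the exact threshold.

\begin{thm}[Sharp criterion with an absolute refractory period]\label{refr}
Assume \eqref{HSr}. Let $p\coloneqq\sigma\varphi(r^*)$ and
\[
\ell(p)\coloneqq\min_{y>0}\Big(1+2p\,\frac{\sin y}{y}+2p^2\,\frac{1-\cos y}{y^2}\Big)^{1/2}\in(0,1).
\]
The steady state is exponentially stable for all $d>0$ if and only if $|A^*|<\ell(p)$. If $\ell(p)<|A^*|<1$, it is exponentially stable for small $d$ and unstable for large $d$. In between there are finitely many changes of stability, given by \eqref{N}, and a Hopf bifurcation occurs at each jump of $N$.
\end{thm}

\begin{proof}
With $\varphi^*=\varphi(r^*)$ we have $B(t)=A^*e^{-\varphi^*t}$ and $(z+\varphi^*)\wh K(z)=1+\varphi^*(1-e^{-\sigma z})/z$. Hence
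\[
H(i\omega)=\frac{A^*}{1+p\,(1-e^{-iy})/(iy)},\qquad y=\sigma\omega.
\]
The modulus of the denominator is the quantity minimized in $\ell(p)$. It never vanishes, equals $1+p$ at $y=0$, and tends to $1$ at infinity. It is less than $1$ for $y$ slightly below $2\pi$. So $\ell(p)\in(0,1)$, and $M^*=|A^*|/\ell(p)$ is attained at a nonzero frequency.

Let $|A^*|<1$. Then $H(0)=A^*/(1+p)\ne1$, and a nonzero root of $\Phi_0$ solves $(1-A^*)z+\varphi^*(1-e^{-\sigma z})=0$. Taking real and then imaginary parts excludes $\Re z\ge0$. Thus $d=0$ is not critical and $N(0)=0$, and the same is true for small $d$. The conclusion follows from Theorems \ref{chart} and \ref{periodic}.
\end{proof}

As a numerical illustration, consider the example of \cite[Section 5.2]{CCT}, where $\sigma=1$, $p\approx0.897$ and $A^*\approx0.85$. We find $\ell(p)\approx0.831$. By comparison, $\int|h_0|\ge|H(0)-A^*|$, so the condition $|A^*|+\int|h_0|<1$ requires $|A^*|<(1+p)/(1+2p)\approx0.679$. With rounded constants, formula \eqref{N} becomes
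\[
N(d)=2\left\lfloor\frac{5.172\,d-0.114}{2\pi}\right\rfloor-2\left\lfloor\frac{4.389\,d-0.323}{2\pi}\right\rfloor .
\]
This reproduces the thirteen changes of stability in \cite[Table 1]{CCT}, the last one at $d\approx7.31$.

\section{Periodic solutions}\label{sec:per}

Let $\T=\R/2\pi\Z$, and let $X=C(\T;\R)$ with the uniform norm. Theorem \ref{periodic} will follow from the next statement. It is a version of the two-parameter bifurcation principle behind \cite{Fuller,CMP,IV}, and we prove the form that we need in Section \ref{sec:degree}.

\begin{thm}\label{degree}
Let $Q$ be a closed disc or annulus, and let $U\subset X$ be a bounded, open, convex, translation invariant neighbourhood of $0$. Let $\mathcal T:Q\times\overline U\to X$ be continuous, with relatively compact range, and commute with translations. Assume that
\[
\mathcal T(\p,u)=\Gamma_\p*u+o(\|u\|)\qquad\text{uniformly in }\p\in Q,
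\]
where $\p\mapsto\Gamma_\p\in L^1(\T)$ is continuous. Let $\lambda_k(\p)$ be the eigenvalue of $u\mapsto u-\Gamma_\p*u$ on $e^{ikt}$. Assume that $\lambda_0$ does not vanish on $Q$, and that for $k\ge1$ the function $\lambda_k$ does not vanish on the oriented boundary $\partial Q$, along which it has winding number $w_k$. If
\[
\sum_{k\ge1}\frac{w_k}{k}\ne0,
\]
then $\mathcal T(\p,u)=u$ has a solution with $u\neq0$ such that $u\in\partial U$, or $\p\in\partial Q$, or $u$ is constant.
\end{thm}

The sum is finite, since $\lambda_k\to1$ uniformly on $Q$.

\subsection{Reformulation as a fixed point problem}

In this section $S$ is nondecreasing in $a$. The parameters $\p=(\omega,\theta,\tau)$ range over a compact subset of $(0,\infty)\times\T\times[0,1]$. They are the frequency, the phase lag, and a homotopy parameter for the coefficient
\[
S_\tau\coloneqq(1-\tau)S^*+\tau S.
\]
This coefficient satisfies \eqref{HS} with the same constants, and inherits \eqref{HG} when $S$ satisfies it. It has the steady state $(n^*,r^*)$, with $A^*,B,H$ multiplied by $\tau$. For $u\in X$ with $r^*+u>0$ we define
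\begin{gather*}
r(t)=r^*+u(\omega t),\qquad y(t)=r^*+u(\omega t-\theta),\qquad n(t,a)=r(t-a)\,e^{-\int_0^aS_\tau(s,y(t-a+s))ds},\\
m(t)=\int_0^\infty n(t,a)\,da,\qquad F(t,\xi)=\frac1{m(t)}\int_0^\infty S_\tau(a,\xi)n(t,a)\,da.
\end{gather*}
We work in one of two settings.
\begin{itemize}
\item[(L)] Hypothesis \eqref{HC} holds, $|A^*|<1$, $\tau=1$, and $U$ is a small ball centred at $0$. For $\xi$ near $r^*$, the derivative $\partial_\xi F$ is close to $A^*$, and $F(t,r^*)=r^*+O(\|u\|)$. So $F(t,\cdot)$ is a uniform contraction of a small closed interval $J$ centred at $r^*$.
\item[(G)] Hypothesis \eqref{HG} holds, and $U=\{u:\underline r<r^*+u<2\|S\|_\infty\}$ with $\underline r=\frac12s_0e^{-\sigma\|S\|_\infty}$. On $\overline U$ the function $F$ takes its values in an interval $J=[c,\|S\|_\infty]$ with $c>0$. Averaging \eqref{HG} gives $(\beta+\xi)|\partial_\xi F|\le\kappa(\beta+F)$. So $F(t,\cdot)$ is a $\kappa$-contraction of $J$ for the distance $|\ln(\beta+\xi)-\ln(\beta+\xi')|$, which is equivalent to the usual one.
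\end{itemize}
In both settings there is a unique $v\in X$, with $r^*+v$ valued in $J$, such that
\begin{equation}\label{defT}
r^*+v(\omega t)=F\big(t,\,r^*+v(\omega t-\theta)\big)\qquad\forall t\in\R.
\end{equation}
We set $\mathcal T(\p,u)\coloneqq v$. Solving \eqref{defT} for $v$ removes the atom from the kernel and restores compactness.

\begin{lem}\label{lem:T}
In the settings \textup{(L)} and \textup{(G)} the following assertions hold.
\begin{enumerate}
\item If $\mathcal T(\p,u)=u$ and $\theta=\omega d$ in $\T$, then $(n,r)$ solves \eqref{eq} with coefficient $S_\tau$ and has mass one. Moreover $2\underline r\le r\le\|S\|_\infty$.
\item The function $t\mapsto v(\omega t)$ is Lipschitz with constant $C\osc u$, where $\osc u=\max u-\min u$ and $C$ does not depend on $\p$ or $u$.
\item The map $\mathcal T$ has the continuity, compactness, symmetry and expansion required in Theorem \ref{degree}, with
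\begin{equation}\label{lambda}
\lambda_k(\p)=\frac{(ik\omega+r^*)\wh K(ik\omega)}{1-\tau A^*e^{-ik\theta}}\,\big(1-\tau e^{-ik\theta}H(ik\omega)\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Proof of point 1.} By construction, $n$ solves the transport equation with rate $S_\tau(a,y(t))$ and boundary value $r(t)$. At a fixed point $r(t)=F(t,y(t))$, so $m'=r(1-m)$. As $m$ is periodic and $r>0$, we get $m\equiv1$, and the boundary condition in \eqref{eq} follows. Then $r\le\|S\|_\infty$ and
\[
r(t)\ge s_0\int_\sigma^\infty n(t,a)\,da\ge s_0e^{-\sigma\|S\|_\infty}m(t-\sigma)=2\underline r .
\]

\textbf{Proof of point 2.} Let $\phi(t,a)=n(t,a)-r(0)e^{-\int_0^aS_\tau(s,r(0))ds}$. By \eqref{HS}, both $|\phi|$ and $|(\partial_t+\partial_a)\phi|$ are at most $C(1+a)e^{-s_0a}\osc u$. Let $\psi\ge0$ be bounded and nondecreasing, and let $h>0$. Then
\begin{align*}
\int_0^\infty\psi(a)[n(t+h,a)-n(t,a)]\,da={}&\int_0^h\psi(a)\phi(t+h,a)\,da\\
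&+\int_0^\infty\psi(a+h)[\phi(t+h,a+h)-\phi(t,a)]\,da\\
&+\int_0^\infty[\psi(a+h)-\psi(a)]\phi(t,a)\,da .
\end{align*}
Each term is at most $Ch\|\psi\|_\infty\osc u$ in absolute value. For the last one we use $\int_0^\infty|\psi(a+h)-\psi(a)|\,da\le h\|\psi\|_\infty$.

We apply this to $\psi=1$ and $\psi=S_\tau(\cdot,\xi)$. Since $m$ is bounded below, $|F(t+h,\xi)-F(t,\xi)|\le Ch\osc u$. Now compare \eqref{defT} at $t+h$ and at $t$, take the supremum over $t$, and use the contraction property. This gives the claim.

\textbf{Proof of point 3.} The map $\mathcal T$ commutes with translations, and its range is relatively compact by point 2. By dominated convergence, $F(t/\omega,\xi)$ depends continuously on $(\p,u)$, uniformly in $t$ and $\xi\in J$. So $\mathcal T$ is continuous, as the fixed point of a uniform contraction.

For the expansion, write $\tilde u(t)=u(\omega t)$ and $x(t)=u(\omega t-\theta)$. Using \eqref{edelta} and dominated convergence, we have
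\[
n(t,a)-n^*(a)=K(a)\tilde u(t-a)-\tau n^*(a)\int_0^aq(s)x(t-a+s)\,ds+o(\|u\|)
\]
in $L^1(da)$, uniformly in $t$ and $\p$. The contraction property gives $\|v\|\le C\|u\|$. For $\xi=O(\|u\|)$ we have
\[
F(t,r^*+\xi)=r^*+\tau A^*\xi+\int_0^\infty(S^*-r^*)(n-n^*)\,da+o(\|u\|).
\]
Substituting into \eqref{defT}, we obtain
\[
v(\omega t)-\tau A^*v(\omega t-\theta)=-\big((K'+r^*K)*\tilde u\big)(t)+\tau\big((B'+r^*B)*x\big)(t)+o(\|u\|).
\]
Since $|A^*|<1$, the operator on the left is inverted by a geometric series of translations. Rescaling, periodization and translation of an integrable kernel are continuous in $L^1$. Hence $v=\Gamma_\p*u+o(\|u\|)$ with $\Gamma_\p$ continuous in $L^1(\T)$. Testing on $e^{ikt}$ and using \eqref{zK} gives \eqref{lambda}.
\end{proof}

The fraction in \eqref{lambda} has winding number zero along every loop of parameters. Indeed, its numerator is a nonvanishing function of $\omega$ alone, and its denominator has positive real part. So $w_k$ is the winding number of $1-\tau e^{-ik\theta}H(ik\omega)$. We also note that $\lambda_0=(1-\tau H(0))/(1-\tau A^*)$.

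\subsection{Hopf bifurcations and large delays}

\begin{proof}[Proof of Theorem \ref{periodic}]
\textbf{Proof of point 1.} Only the nonzero endpoints $\omega_j^\pm$ produce jumps in \eqref{N}. An endpoint shared by two components of $E$ produces two jumps that cancel. So a jump of $N$ does come from a frequency at which $|H(i\,\cdot)|-1$ changes sign, and by symmetry we may take this frequency positive.

We use the setting (L). Let $Q$ be a small disc centred at $(\omega_0,d_0)$ in the $(\omega,d)$ plane, and put $\theta=\omega d$. Then $\lambda_0\ne0$, and $w_k$ is the winding number of $\Phi_d(ik\omega)$. A zero of this function requires $k\omega\in Z$, and then determines $d$ up to a multiple of $2\pi/(k\omega)$. Only finitely many $k$ are concerned. So, for $Q$ small, none of these functions vanishes in $Q$ except possibly at the centre.

Near the centre we can write $\Phi_d(i\omega)=1-\exp(\ln|H(i\omega)|-i\vartheta)$, where $\vartheta=\omega d-\arg H(i\omega)$ vanishes at the centre. The pair $(\omega,\vartheta)$ is a system of local coordinates. The analytic function $\ln|H(i\omega)|$ changes sign at $\omega_0$, so it is strictly monotone nearby. Hence $(\omega,d)\mapsto\Phi_d(i\omega)$ is a local homeomorphism, and $w_1=\pm1$.

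Let $k\ge2$. If $\Phi_{d_0}(ik\omega_0)\ne0$, then $w_k=0$. Otherwise, by the maximality of $\omega_0$, the function $w=e^{-ik\omega d}H(ik\omega)$ satisfies either $|w|\le1$ on $Q$ or $|w|\ge1$ on $Q$. In the first case $\Re(1-w)>0$ on $\partial Q$. In the second, $1-w=-w(1-1/w)$, where $w$ does not vanish in $Q$ and $\Re(1-1/w)>0$ on $\partial Q$. In both cases $w_k=0$. Thus $\sum w_k/k=\pm1$.

For $\p\in\partial Q$, the operator $u\mapsto u-\Gamma_\p*u$ is an injective compact perturbation of the identity. It is therefore invertible, uniformly in $\p$. So, if the radius of $U$ is small, there is no nonzero fixed point with $\p\in\partial Q$. There is no nonzero constant fixed point either, because $\lambda_0\neq0$. Theorem \ref{degree} gives a nonconstant fixed point on $\partial U$, which is a periodic solution by Lemma \ref{lem:T}. Letting $Q$ and $U$ shrink proves the claim.

\textbf{Proof of point 2.} By Lemma \ref{lem:unique}, $|A^*|<1$ and $|H(0)|<1$. Since $Z$ is finite and $E$ is open, symmetric and nonempty, there is a compact interval $\mathcal I\subset E\cap(0,\infty)$ of positive length such that
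\begin{equation}\label{interval}
|H(ik\omega)|\ne1\qquad\text{for all }k\ge1\text{ and }\omega\in\mathcal I.
\end{equation}
Call a delay \emph{good} if it admits a periodic solution with a period $2\pi/\omega$, $\omega\in\mathcal I$. We claim that
\begin{equation}\label{claim}
\text{if }\ d'-d\ge4\pi/|\mathcal I|,\ \text{ then at least one of $d$ and $d'$ is good.}
\end{equation}

The interval $\mathcal I$ contains two consecutive multiples $\omega_1<\omega_2$ of $2\pi/(d'-d)$. In the cylinder of pairs $(\omega,\theta)$, the curves $\theta=\omega d$ and $\theta=\omega d'$ meet at $\omega_1$ and at $\omega_2$. We form a loop by following $\theta=\omega d'$ from $\omega_1$ to $\omega_2$ and returning along $\theta=\omega d$. Along this loop, $\theta$ increases by $(\omega_2-\omega_1)(d'-d)=2\pi$.

We use the setting (G) on an annulus $Q$, whose angular variable parametrizes the loop and whose other variable is $\tau\in[0,1]$. The eigenvalue $\lambda_0$ does not vanish on $Q$, and by \eqref{interval} the others do not vanish on $\partial Q$. On the circle $\tau=0$ all winding numbers are zero. On the circle $\tau=1$, the winding number of $1-e^{-ik\theta}H(ik\omega)$ is $0$ if $|H(ik\omega)|<1$ on $\mathcal I$, and $-k$ if $|H(ik\omega)|>1$ on $\mathcal I$. The second case occurs for $k=1$. Hence
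\[
\Big|\sum_{k\ge1}\frac{w_k}{k}\Big|=\#\{k\ge1:k\mathcal I\subset E\}\ge1,
\]
and Theorem \ref{degree} provides a fixed point $u\ne0$.

This fixed point does not lie on $\partial U$, by the bounds in point 1 of Lemma \ref{lem:T}. It is not constant, by Lemma \ref{lem:unique} applied to $S_\tau$. It does not have $\tau=0$: in that case $m\equiv1$ reads $K*\tilde u=0$, which forces $u=0$ because $\wh K$ has no zero on the imaginary axis. So $\tau=1$, and $u$ gives a periodic solution with delay $d$ or $d'$. This proves \eqref{claim}. The delays that are not good therefore form a bounded set.

It remains to count the solutions. By point 2 of Lemma \ref{lem:T}, a solution obtained in this way with minimal period $T$ satisfies $\osc u\le CT\osc u$. Hence $T\ge1/C$, and the solution has at most $k_0\coloneqq2\pi C/\min\mathcal I$ periods of the form $2\pi/\omega$ with $\omega\in\mathcal I$. Given any integer $l$, apply \eqref{claim} to $l$ disjoint compact subintervals of $\mathcal I$. For all large $d$ we obtain at least $l/k_0$ periodic solutions, no two of which are translates of each other.
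\end{proof}

\section{Fixed points of a translation invariant family}\label{sec:degree}

\begin{proof}[Proof of Theorem \ref{degree}]
Suppose that there is no fixed point $u\ne0$ of any of the three kinds in the statement.

\textbf{Step 1: reduction to finite dimension.} Let $\Pi_N$ be the Fej\'er operator onto the space $V$ of real trigonometric polynomials of degree at most $N$. It has norm one, commutes with translations and preserves constants. As $N\to\infty$, it tends to the identity uniformly on the range of $\mathcal T$, and $\Pi_N\Gamma_\p\to\Gamma_\p$ in $L^1$ uniformly in $\p$. Put
\[
G(\p,u)\coloneqq u-\Pi_N\mathcal T(\p,u),\qquad u\in V\cap\overline U.
\]
We check that, for large $N$, the map $G$ has no zero $u\ne0$ of the three kinds.
\begin{itemize}
\item If $u$ is constant, so is $\mathcal T(\p,u)$ by symmetry. Then $G(\p,u)=u-\mathcal T(\p,u)\neq0$.
\item For $\p\in\partial Q$, the operators $u\mapsto u-\Gamma_\p*u$ are uniformly invertible. So there are $c,\delta>0$, independent of large $N$, such that $\|G(\p,u)\|\ge c\|u\|$ for $\|u\|\le\delta$.
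\item On the closed set where $u\in\partial U$, or where $\p\in\partial Q$ and $\|u\|\ge\delta$, the norm $\|u-\mathcal T(\p,u)\|$ is bounded below by compactness. Hence so is $\|G\|$ for large $N$.
\end{itemize}
For large $N$, the eigenvalues of the linearization of $G$ have the same winding numbers $w_k$ for $k\le N$, and $w_k=0$ for $k>N$. We fix such an $N$ and still denote these eigenvalues by $\lambda_0,\dots,\lambda_N$.

\textbf{Step 2: counting zeros modulo translations.} Fourier coefficients identify $V$ with $\R\times\C^N$, and translation by $s$ multiplies the $k$-th complex coordinate by $e^{iks}$. On the unit sphere of $\R\times\C^N$ define, for $0<\varrho\le1$,
\[
\Psi(x,\zeta)\coloneqq(x,\zeta_1,\zeta_2^2,\dots,\zeta_N^N)\in V,\qquad\Psi_\varrho\coloneqq\varrho\,\Psi/|\Psi|_U,
\]
where $|\cdot|_U$ is the gauge of the convex set $U$. Replacing $\zeta$ by $e^{is}\zeta$ translates $\Psi_\varrho$ by $s$.

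The quotient of the set $\{\zeta\ne0\}$ in the sphere by this circle action is $(-1,1)\times\C\mathrm P^{N-1}$. Therefore $G(\p,\Psi_\varrho)$ is a continuous section of the bundle
\[
\R\oplus\mathcal O(1)\oplus\dots\oplus\mathcal O(N)\quad\text{over}\quad Q\times(-1,1)\times\C\mathrm P^{N-1}.
\]
The bundle and the base are oriented, and the real rank of the bundle equals the dimension $2N+1$ of the base.

By Step 1 there are no zeros with $\p\in\partial Q$ or with $x=\pm1$. So, as $\varrho$ varies in a compact subset of $(0,1]$, the zeros stay in a compact subset of the interior of the base. Their algebraic number is then defined and independent of $\varrho$. It equals $0$, because $\Psi_1$ takes its values in $\partial U$.

\textbf{Step 3: the count near the origin.} For small $\varrho$, the linear homotopy from $G$ to its linearization creates no zero with $\p\in\partial Q$ or $x=\pm1$. After removing a positive scalar factor, we are left with the section
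\[
\big(\lambda_0(\p)x,\ \lambda_1(\p)\zeta_1,\ \lambda_2(\p)\zeta_2^2,\dots,\ \lambda_N(\p)\zeta_N^N\big).
\]
After a small perturbation, $\lambda_1,\dots,\lambda_N$ are smooth and their zeros in $Q$ are nondegenerate and pairwise distinct. The zeros of the section are then the points where $x=0$, $\zeta$ lies on the $k$-th axis, and $\lambda_k(\p)=0$, for some $k$.

In the chart $\zeta_k=1$, the local degree at such a point is the product of three factors: the sign of $\lambda_0$, the local degree of $\lambda_k$, and $\prod_{j\ne k}j=N!/k$. The sign of $\lambda_0$ is constant on $Q$, and the local degrees of $\lambda_k$ add up to $w_k$. The algebraic number of zeros is therefore $\pm N!\sum_kw_k/k\ne0$. This contradicts Step 2.
\end{proof}

\section{Conclusions and perspectives}\label{sec:concl}

For every positive delay, exponential stability of a steady state of the nonlinear model is decided by the curve $H(i\omega)$. The constant $A^*$ is only the limit of this curve at high frequency, and the slope $(1/I)'(r^*)$ is only its value at frequency zero. The threshold for stability at all delays is $M^*=1$. The examples in Theorem \ref{nodelay} show that intermediate frequencies can destabilize an excitatory network however small $A^*$ is, even without delay.

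Several questions remain open. Theorem \ref{periodic} gives periodic solutions near the delays where $N$ jumps and, under \eqref{HG}, for all large delays. It does not give one at every unstable delay. When $|A^*|>1$, equation \eqref{defT} is no longer a contraction, and solutions with jumps would presumably have to be allowed. We have also not studied the direction of the bifurcations, the stability of the periodic solutions, or the size of the basin of attraction of a stable steady state.

\begin{thebibliography}{99}\small

\bibitem{CCR} M.~J. C\'aceres, J.~A. Ca\~nizo, A. Ramos-Lora. Sequence of pseudoequilibria describes the long-time behavior of the nonlinear noisy leaky integrate-and-fire model with large delay. arXiv:2403.00971.

\bibitem{CCT2} M.~J. C\'aceres, J.~A. Ca\~nizo, N. Torres. Comparison principles and asymptotic behavior of delayed age-structured neuron models. arXiv:2502.13553.

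\bibitem{CCT} M.~J. C\'aceres, J.~A. Ca\~nizo, N. Torres. On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength. arXiv:2504.17358.

\bibitem{CPST} M.~J. C\'aceres, B. Perthame, D. Salort, N. Torres. An elapsed time model for strongly coupled inhibitory and excitatory neural networks. arXiv:2103.10737.

\bibitem{CY} J.~A. Ca\~nizo, H. Yolda\c{s}. Asymptotic behaviour of neuron population models structured by elapsed-time. Nonlinearity 32 (2019), 464--495.

\bibitem{CMP} S.-N. Chow, J. Mallet-Paret. The Fuller index and global Hopf bifurcation. J. Differential Equations 29 (1978), 66--85.

\bibitem{CvD} K.~L. Cooke, P. van den Driessche. On zeroes of some transcendental equations. Funkcial. Ekvac. 29 (1986), 77--90.

\bibitem{Cormier} Q. Cormier. A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions. Math. Neurosci. Appl. 4 (2024), paper 1.

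\bibitem{CLS} Q. Cormier, E. L\"ocherbach, V. Schmutz. On large networks of integrate-and-fire neurons with short-term synaptic plasticity. arXiv:2607.16017.

\bibitem{CTV} Q. Cormier, E. Tanr\'e, R. Veltz. Hopf bifurcation in a mean-field model of spiking neurons. Electron. J. Probab. 26 (2021). arXiv:2008.11116.

\bibitem{DG} O. Diekmann, M. Gyllenberg. Equations with infinite delay: blending the abstract and the concrete. J. Differential Equations 252 (2012), 819--851.

\bibitem{FV} O. Faugeras, R. Veltz. Bifurcation theory can predict behaviours of large assemblies of neurons. arXiv:2612.39891.

\bibitem{Fuller} F.~B. Fuller. An index of fixed point type for periodic orbits. Amer. J. Math. 89 (1967), 133--148.

\bibitem{Gerstner} W. Gerstner. Population dynamics of spiking neurons: fast transients, asynchronous states, and locking. Neural Comput. 12 (2000), 43--89.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans. Volterra Integral and Functional Equations. Cambridge University Press, 1990.

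\bibitem{IV} J. Ize, A. Vignoli. Equivariant Degree Theory. De Gruyter, 2003.

\bibitem{LWY} M. Lichtner, M. Wolfrum, S. Yanchuk. The spectrum of delay differential equations with large delay. SIAM J. Math. Anal. 43 (2011), 788--802.

\bibitem{MQW} S. Mischler, C. Qui\~ninao, Q. Weng. Weak and strong connectivity regimes for a general time elapsed neuron network model. J. Stat. Phys. 173 (2018), 77--98.

\bibitem{MW} S. Mischler, Q. Weng. Relaxation in time elapsed neuron network models in the weak connectivity regime. Acta Appl. Math. 157 (2018), 45--74.

\bibitem{PPS1} K. Pakdaman, B. Perthame, D. Salort. Dynamics of a structured neuron population. Nonlinearity 23 (2010), 55--75.

\bibitem{PPS2} K. Pakdaman, B. Perthame, D. Salort. Relaxation and self-sustained oscillations in the time elapsed neuron network model. SIAM J. Appl. Math. 73 (2013), 1260--1279.

\bibitem{PRS} B. Perthame, C. Rieutord, D. Salort. Strongly nonlinear age structured equation, time-elapsed model and large delays. arXiv:2503.09157.

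\bibitem{STV} M. Sep\'ulveda, N. Torres, L.~M. Villada. Well-posedness and numerical analysis of an elapsed time model with strongly coupled neural networks. arXiv:2310.02068.

\bibitem{YP} S. Yanchuk, P. Perlikowski. Delay and periodicity. Phys. Rev. E 79 (2009), 046221.

\end{thebibliography}

\end{document}
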